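\documentclass[a4paper, 11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb}
\usepackage[hmargin=2cm, vmargin=2.5cm]{geometry}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\title{Torsion and the Baum-Connes property for general free wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Stab}{Stab}
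\DeclareMathOperator{\Tor}{Tor}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\begin{abstract}
Let $G$ and $H$ be compact quantum groups, with $H$ acting ergodically on a finite-dimensional C*-algebra. We prove, without any assumption on torsion, that the dual of the associated free wreath product has the strong Baum-Connes property if and only if the duals of $G$ and $H$ have it. The Baum-Connes property with coefficients also passes to the free wreath product, and both properties are stable under amalgamated free products and HNN extensions of discrete quantum groups. We moreover classify the torsion actions of these free wreath products and give a formula for their K-theory.
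\end{abstract}

\maketitle

\section{Introduction}

The subject of this work is the behaviour of the Baum-Connes conjecture under free constructions of discrete quantum groups. For groups, the picture is complete. Building on his work with D.-V. Voiculescu \cite{PV} and on that of P. Julg and A. Valette \cite{JV}, M. Pimsner computed in \cite{Pim} the K-theory of crossed products by groups acting on trees. H. Oyono-Oyono then proved in \cite{Oyo} that such a group satisfies the conjecture with coefficients if and only if its vertex stabilizers do.

For quantum groups, the conjecture is formulated in the language of triangulated categories of R. Meyer and R. Nest \cite{MN, Mey}. Finite subgroups are replaced by \emph{torsion actions}, that is, ergodic actions of the compact dual on finite-dimensional C*-algebras. The \emph{strong Baum-Connes property} asks that these generate the equivariant Kasparov category. Y. Arano and A. Skalski \cite{AS} showed that they always give rise to an assembly map, whose bijectivity for all coefficients is the weaker \emph{Baum-Connes property}.

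C. Voigt established the strong property for free orthogonal quantum groups \cite{Vo1} and for quantum automorphism groups \cite{Vo2}. With R. Vergnioux, he proved in \cite{VV} that it is stable under free products, in the torsion-free setting and without amalgamation. A. Freslon and R. Martos \cite{FM} classified the torsion actions of J. Bichon's free wreath products $G\wr_{\ast}S_{N}^{+}$ \cite{Bic}, and showed that their duals have the strong property provided that $\widehat{G}$ has it \emph{and is torsion-free}. Since then, R. Martos \cite{Mar} proved that both properties pass to quantum subgroups. P. Fima and A. Troupel \cite{FT1, FT2} defined a free wreath product $G\wr_{\ast, \beta}H$ for any state-preserving action $\beta$ of $H$ on a finite-dimensional C*-algebra $B$. For ergodic $\beta$, they characterized its K-amenability and obtained exact sequences for its K-theory. Similar results are available for amalgamated free products \cite{Ver, FF, FG, Has}. They do not, however, address the Baum-Connes property.

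We remove the torsion-freeness assumption of \cite{FM}, prove the converse, and replace $S_{N}^{+}$ by an arbitrary quantum group. More precisely, let $G$ and $H$ be compact quantum groups and let $\beta$ be ergodic.
\begin{itemize}
\item The dual of $G\wr_{\ast, \beta}H$ has the strong Baum-Connes property if and only if $\widehat{G}$ and $\widehat{H}$ have it. It has the Baum-Connes property as soon as $\widehat{G}$ and $\widehat{H}$ have it (Theorem \ref{thm:main}). The second statement covers all the quantum reflection groups $H_{N}^{s+}$ and the quantum automorphism groups of finite trees.
\item The fundamental quantum group of a finite graph of discrete quantum groups has either property if and only if all the vertex quantum groups have it (Theorem \ref{thm:graphs}). This is a quantum version of Oyono-Oyono's theorem.
\item Up to equivariant Morita equivalence, the torsion actions of $G\wr_{\ast, \beta}H$ are parametrized by those of $H$ together with the non-trivial ones of $G$ (Theorem \ref{thm:torsionwreath}).
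\end{itemize}

There are two ingredients. The first one is that the tensor category of equivariant $B$-bimodules of a free wreath product is a free product. This phenomenon was found in special cases in \cite{LT, FP, TW} and formulated as a Morita equivalence by M. Valvekens \cite{Val}. Our proof of the general case is akin to the decompositions into amalgamated free products of \cite{FT1, FT2}. The Morita invariance theorem of \cite{AKK} explains why such a statement should control equivariant KK-theory, although we will not use it. The second ingredient is an exact triangle expressing any coefficient algebra in terms of three of its spectral subalgebras. It is an equivariant form of the exact sequence for reduced amalgamated free products of P. Fima and E. Germain \cite{FG} and K. Hasegawa \cite{Has}. We prove it directly, using a Toeplitz extension in the spirit of \cite{PV, Pim} and the Julg-Valette homotopy. Torsion plays no role in this triangle, which is why no assumption on it is needed.

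The paper is organized as follows. Section \ref{sec:preliminaries} sets up spectral subalgebras relative to a torsion action. In Section \ref{sec:torsion} we prove the free product decomposition and classify torsion actions. Section \ref{sec:bc} contains the exact triangle and the permanence theorems, and Section \ref{sec:ktheory} the K-theory formula.

\section{Preliminaries}\label{sec:preliminaries}

We refer to \cite{NT} for compact quantum groups, which are all assumed to have countably many irreducible representations. We write $\Pol(\G)\subset C_{r}(\G)$ for the Hopf $*$-algebra and the reduced C*-algebra of $\G$, and $h$ for the Haar state. A \emph{$\G$-algebra} is a separable C*-algebra $A$ with an injective continuous action $\alpha : A\to A\otimes C_{r}(\G)$. Its algebraic core is a dense $\Pol(\G)$-comodule $*$-algebra, denoted by the corresponding script letter $\A$. The map $E^{\G} = (\id\otimes h)\alpha$ is a faithful conditional expectation onto the fixed point algebra $A^{\G}$, which contains an approximate unit of $A$.

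We will use the following facts on the Kasparov category $KK^{\G}$, see \cite{BS} and \cite[Sec 4]{NV}.
\begin{itemize}
\item It is triangulated and has countable direct sums. Equivariant Morita equivalences are invertible, and extensions with an equivariant completely positive contractive section yield exact triangles. Localizing subcategories are closed under retracts.
\item Every morphism is a composition of equivariant $*$-homomorphisms and of inverses of such.
\item Consider a functor from $\G$-algebras to $\G'$-algebras which preserves homotopies and split extensions. Assume that it sends the inclusions $\K(\HH_{1}\otimes A)\subset\K((\HH_{1}\oplus\HH_{2})\otimes A)$, for non-zero unitary representations $\HH_{1}, \HH_{2}$, to $KK^{\G'}$-equivalences. Then it descends to a functor $KK^{\G}\to KK^{\G'}$, which is triangulated if the original functor commutes with suspensions and mapping cones.
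\end{itemize}

A \emph{torsion action} is a finite-dimensional $\G$-algebra $T$ with $T^{\G} = \C 1$, and $\Tor(\G)$ is the set of their equivariant Morita equivalence classes. Let $\T_{\G}$ be the class of algebras $T\otimes C$, where $T$ is a torsion action and $C$ carries the trivial action. Let $\langle\T_{\G}\rangle$ be the localizing subcategory which it generates, and let $\NN_{\G}$ be the class of all $N$ such that $KK^{\G}(P, N) = 0$ for every $P\in\T_{\G}$, or equivalently for every $P\in\langle\T_{\G}\rangle$.

\begin{de}\label{de:bc}
The dual $\widehat{\G}$ has the \emph{strong Baum-Connes property} if $\langle\T_{\G}\rangle = KK^{\G}$. It has the \emph{Baum-Connes property} if $K_{\ast}(N) = 0$ for all $N\in\NN_{\G}$.
\end{de}

The first definition is the one used in \cite{Vo2, FM}. By \cite{AS}, the pair $(\langle\T_{\G}\rangle, \NN_{\G})$ is complementary, so that the second one means that the assembly map is bijective for all coefficients. We now record two elementary lemmas.

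\begin{lem}\label{lem:continuity}
Let $\varphi : \mathcal{P}\to A$ and $\varphi' : \mathcal{P}\to A'$ be $*$-homomorphisms from a $*$-algebra to C*-algebras and let $E$ be a faithful positive map from $A'$ to a C*-algebra. If $\|E(\varphi'(a))\|\leqslant\|\varphi(a)\|$ for all $a$, then $\|\varphi'(a)\|\leqslant\|\varphi(a)\|$ for all $a$.
\end{lem}

\begin{proof}
Set $y = \varphi'(a^{*}a)$, let $0 < r < \|y\|$ and let $g$ be a continuous function with values in $[0, 1]$ which vanishes on $[0, r]$ but not at $\|y\|$. Then $r^{n}g(y)\leqslant y^{n}$, hence $r^{n}\|E(g(y))\|\leqslant\|\varphi(a)\|^{2n}$ for all $n$. Since $E(g(y))\neq 0$, we get $r\leqslant\|\varphi(a)\|^{2}$.
\end{proof}

\begin{lem}\label{lem:compact}
A $\G$-algebra $A$ which is a C*-algebra of compact operators is equivariantly Morita equivalent to a countable direct sum of torsion actions.
\end{lem}

\begin{proof}
If $p$ is a minimal projection of $A^{\G}$, then $pAp$ is a torsion action, Morita equivalent to the invariant ideal $I_{p}$ generated by $p$. If $q$ is another one and $0\neq a\in pAq$, then $E^{\G}(aa^{*})\in I_{q}$ is a non-zero multiple of $p$. Thus, any two of these ideals are equal or orthogonal. They span a dense subspace because $A^{\G}$ contains an approximate unit of $A$.
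\end{proof}

Let us now fix a torsion action $(B, \beta)$ of $\G$. It has a unique invariant state $\psi$, which is faithful. If $(b_{i})$ is an orthonormal basis of $L^{2}(B) = L^{2}(B, \psi)$, then $\sum b_{i}\otimes b_{i}^{*}$ is an invariant vector, so that $\sum b_{i}b_{i}^{*}$ is a scalar $\delta^{2} > 0$. The elements $c_{i} = \delta^{-1}b_{i}$ satisfy
\begin{equation}\label{eq:separability}
\sum c_{i}c_{i}^{*} = 1\quad\text{and}\quad\sum bc_{i}\otimes c_{i}^{*} = \sum c_{i}\otimes c_{i}^{*}b\quad\text{for all }b\in B.
\end{equation}

An \emph{equivariant bimodule} is a $B$-bimodule in the category of $\Pol(\G)$-comodules. It is standard (see \cite{NY, AD}) that these are direct sums of finite-dimensional simple ones, and that the finite-dimensional ones admit invariant $B$-valued inner products and form a rigid C*-tensor category $\CC_{B}$ with simple unit $B$. The tensor product is $xy = x\otimes_{B}y$ and the dual of $x$ is the conjugate bimodule $\overline{x}$. For instance, $\CC_{\C} = \Rep(\G)$. A \emph{subcategory} $\E\subset\CC_{B}$ will always be full, contain $B$, and be closed under isomorphisms, direct sums, subobjects, products and duals. By Frobenius reciprocity,
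\begin{equation}\label{eq:frobenius}
\text{if $x\in\E$ and $y\notin\E$ is simple, then $xy$ and $yx$ have no simple subobject in $\E$.}
\end{equation}

A \emph{$(\G, B)$-algebra} is a $\G$-algebra $A$ with a unital equivariant $*$-homomorphism $B\to M(A)$, and morphisms are required to be $B$-bimodule maps. Its core $\A$ is an equivariant bimodule, whose simple constituents form the \emph{spectrum} of $A$. For $x\in\CC_{B}$, let $\A_{x}$ be the span of the ranges of all morphisms $x\to\A$. Then $\A_{x}\A_{y}\subset\A_{xy}$ and $\A_{x}^{*} = \A_{\overline{x}}$, so that the closure $A_{\E}$ of $\A_{\E} = \sum_{x\in\E}\A_{x}$ is a $(\G, B)$-algebra. Moreover, by \eqref{eq:separability},
\begin{equation*}
F(a) = \sum c_{i}E^{\G}(a)c_{i}^{*}
\end{equation*}
defines a faithful conditional expectation onto $A^{\natural} = B'\cap A^{\G}$, and it sends an approximate unit of $A^{\G}$ to an approximate unit of $A$. It preserves each $\A_{x}$. Since a non-zero central invariant vector generates a copy of $B$, it follows that $F$ vanishes on $\A_{x}$ whenever $x$ does not contain $B$.

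\begin{lem}\label{lem:expectation}
The isotypical projection $\A\to\A_{\E}$ extends to a faithful equivariant conditional expectation $E_{\E} : A\to A_{\E}$, and $A_{\E}$ contains an approximate unit of $A$.
\end{lem}

\begin{proof}
Distinct isotypical components are orthogonal in the Hilbert $A^{\natural}$-module $L^{2}(A, F)$, so that there is an orthogonal projection $p$ onto the closure of $\A_{\E}$. By \eqref{eq:frobenius}, $pap = E_{\E}(a)p$ for $a\in\A$. As $A_{\E}$ acts faithfully on the range of $p$, the projection $E_{\E}$ is contractive, hence extends to a conditional expectation. We conclude by noticing that $F\circ E_{\E} = F$ and $A^{\natural}\subset A_{\E}$.
\end{proof}

In a free wreath product, $\widehat{G}$ is not a quantum subgroup in a natural way. The following notion is a substitute.

\begin{de}\label{de:embedding}
A \emph{$B$-embedding} of a compact quantum group $K$ into $\G$ is a unital $*$-homomorphism $\rho : \Pol(K)\to B\otimes\Pol(\G)$, with range commuting with $\beta(B)$, such that
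\begin{equation}\label{eq:phi}
b\otimes w\longmapsto\left(\beta(b)\rho(w_{(1)})\right)_{13}(1\otimes w_{(0)}\otimes 1)
\end{equation}
is a $\Pol(\G)$-comodule structure on $\Phi(W) = B\otimes W$ for every $\Pol(K)$-comodule $W$, and such that the functor $\Phi : \Rep(K)\to\CC_{B}$ is fully faithful.
\end{de}

Here $B$ acts on both sides on the first tensor factor. The obvious identifications $\Phi(W)\Phi(W') = \Phi(W\otimes W')$ and $\overline{\Phi(W)} = \Phi(\overline{W})$ are equivariant, so that the essential image of $\Phi$ is a subcategory $\E$. A discrete quantum subgroup $\Pol(K)\subset\Pol(\G)$ gives a $\C$-embedding, and the trivial group has a $B$-embedding for every $B$.

\begin{lem}\label{lem:equivalence}
Formula \eqref{eq:phi} defines an equivalence $D\mapsto\Phi(D) = B\otimes D$ between $K$-algebras and $(\G, B)$-algebras with spectrum in $\E$. Moreover, $\Phi(D)^{\natural} = 1\otimes D^{K}$.
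\end{lem}

\begin{proof}
The formula turns $B\otimes\DD$ into a comodule $*$-algebra. Composing its coaction with the faithful positive map $y\mapsto\sum c_{i}(\id\otimes h)(y)c_{i}^{*}$ on $B\otimes D\otimes C_{r}(\G)$ gives the map $F$. By full faithfulness, $F = \psi(\cdot)1\otimes E^{K}$, which is contractive and faithful on $B\otimes D$. By Lemma \ref{lem:continuity}, the coaction therefore extends to an injective action on $B\otimes D$. Its spectrum is in $\E$ because $E_{\E} = \id$ on a dense subspace. For $W$ irreducible, an element of the core of type $\Phi(W)$ is $F$-orthogonal to $B\otimes\DD_{W'}$ for all irreducible $W'\neq W$, hence lies in $B\otimes\DD_{W}$. Thus, the core is $B\otimes\DD$.

Conversely, let $A$ have spectrum in $\E$ and let $\DD$ be the span of the elements $f(1\otimes w)$, for all morphisms $f : \Phi(W)\to\A$ and $w\in W$. Then $\DD = \bigoplus_{W\in\Irr(K)}\Hom(\Phi(W), \A)\otimes W$ is a $\Pol(K)$-comodule commuting with $B$, and multiplication is an isomorphism $\Phi(\DD)\to\A$. Because $\Phi$ respects products and conjugates, $\DD$ is a $*$-subalgebra of $\A$ and a comodule $*$-algebra. Its average over $K$ is the restriction of $F$, so that by Lemma \ref{lem:continuity} its closure $D$ is a $K$-algebra. The surjection $\Phi(D)\to A$ intertwines the maps $F$ and is injective on $1\otimes D^{K}$, hence is an isomorphism. The two constructions are functorial and inverse to each other.
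\end{proof}

For an arbitrary $(\G, B)$-algebra $A$, we denote by $\Psi(A)\subset A$ the $K$-algebra constructed in this way from $A_{\E}$. Thus, $\Phi\Psi(A) = A_{\E}$ and $\Psi(A)^{K} = A^{\natural}$. Note that invariant multipliers of $A$ commuting with $B$ restrict to invariant multipliers of $\Psi(A)$.

\section{Classification of torsion actions}\label{sec:torsion}

We first show that when $\CC_{B}$ is an amalgamated free product, every torsion action can be moved into one of the factors. We then prove that this applies to free wreath products.

\subsection{Amalgamated free product}

Let $\E_{0}, \E_{1}, \E_{2}$ be subcategories of $\CC_{B}$ with $\E_{0}\subset\E_{1}\cap\E_{2}$. A \emph{word of type $(i_{1}, \dots, i_{n})$}, where $i_{k}\in\{1, 2\}$ and $i_{k}\neq i_{k+1}$, is a product $x_{1}\cdots x_{n}$ with $x_{k}\in\Irr(\E_{i_{k}})\setminus\Irr(\E_{0})$. A word of empty type is a simple object of $\E_{0}$.

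\begin{de}
We write $\CC_{B} = \E_{1}\ast_{\E_{0}}\E_{2}$ if $\E_{1}$ and $\E_{2}$ generate $\CC_{B}$ and no word of non-empty type contains the unit $B$.
\end{de}

To check this condition we will use the normal form for free products of unital algebras \cite{Coh}: if $L_{k} = L_{0}\oplus L_{k}^{\circ}$ as $L_{0}$-bimodules for $k = 1, 2$, then $L_{1}$ and $L_{2}$ embed in $L_{1}\ast_{L_{0}}L_{2}$, and the alternating products $L_{i_{1}}^{\circ}\cdots L_{i_{n}}^{\circ}$ with $n\geqslant 1$ span a complement of $L_{0}$.

\begin{ex}\label{ex:amalgam}
Let $\widehat{\G}_{0}$ be a common quantum subgroup of $\widehat{\G}_{1}$ and $\widehat{\G}_{2}$, and define $\G = \G_{1}\ast_{\G_{0}}\G_{2}$ by $\Pol(\G) = \Pol(\G_{1})\ast_{\Pol(\G_{0})}\Pol(\G_{2})$. Taking for $L_{k}^{\circ}$ the span of the coefficients of $\Irr(\G_{k})\setminus\Irr(\G_{0})$, we see that $\Rep(\G) = \Rep(\G_{1})\ast_{\Rep(\G_{0})}\Rep(\G_{2})$.
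\end{ex}

\begin{lem}\label{lem:type}
Assume that $\CC_{B} = \E_{1}\ast_{\E_{0}}\E_{2}$. Every simple object is contained in a word, whose type is uniquely determined. If $w$ and $w'$ are words of different types, then $\overline{w}w'$ has no simple subobject in $\E_{0}$.
\end{lem}

\begin{proof}
A shortest product of simple objects of $\E_{1}\cup\E_{2}$ containing a given simple object is a word. We claim that if $w$ and $w'$ have different types, then $\overline{w}w'$ is a sum of words of non-empty type. By \eqref{eq:frobenius}, multiplying a word by an object of $\E_{0}$ gives a sum of words of the same type, which settles the case where one type is empty. If the first indices differ, then $\overline{w}w'$ is a word. Otherwise, decompose the product of the two middle letters. Its simple summands outside $\E_{0}$ give words of non-empty type, and those in $\E_{0}$ are dealt with by induction on the length. The claim implies the uniqueness of the type, and then the last statement.
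\end{proof}

We can therefore speak of the type of a simple object $x$ and of its length $|x|$. If the type of $x$ does not end with the index with which the type of $y$ begins, then all simple subobjects of $xy$ have the concatenated type.

Let $T$ be a torsion action of $\G$ and let $\M_{T}$ be the category of finite-dimensional equivariant Hilbert $T$-modules with a unital equivariant left action of $B$. It is a semisimple $\CC_{B}$-module category. For simple objects, Frobenius reciprocity shows that $m'\subset xm$ if and only if $m\subset\overline{x}m'$, if and only if $x\subset m'\otimes_{T}\overline{m} = \K(m, m')$. In particular,
\begin{equation*}
\Stab(m) = \{x\in\Irr(\CC_{B})\mid m\subset xm\}
\end{equation*}
is the spectrum of the $(\G, B)$-algebra $\K(m)$, hence is finite. Since $T$ has no non-trivial invariant ideal, $\K(m)$ is equivariantly Morita equivalent to $T$. The idea of exploiting the finiteness of stabilizers comes from \cite{AD, FM}, where free products without amalgamation are treated.

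\begin{prop}\label{prop:fixedpoint}
If $\CC_{B} = \E_{1}\ast_{\E_{0}}\E_{2}$, then there is a simple object $m\in\M_{T}$ such that $\Stab(m)$ is contained in $\E_{1}$ or in $\E_{2}$.
\end{prop}

\begin{proof}
Let $m$ be simple. If $x, y\in\Stab(m)$, then some simple subobject of $xy$ is in $\Stab(m)$. Thus, $\Stab(m)$ contains no element of non-zero even length, since its powers would produce stabilizers of unbounded length. It follows that there is an index $i$ such that the types of all the elements of $\Stab(m)\setminus\E_{0}$ begin and end with $i$. Let $\ell(m)$ be the maximal length in $\Stab(m)$ and choose $m$ minimizing it. It is enough to prove that $\ell(m)\leqslant 1$.

Assume that $n = \ell(m)\geqslant 3$ and, say, $i = 1$. Then $m\subset aybm$, with $a, b$ simple of type $(1)$ and $y$ simple of type $(2, \dots, 2)$ and length $n-2$. Choose a simple $m'\subset bm$ such that $m\subset aym'$. Then $m'\subset cym'$ for some simple $c\subset ba$. If $c$ were not in $\E_{0}$, then $m'$ would have a stabilizer of even length $n-1$. Hence $c\in\E_{0}$, and $m'$ has a stabilizer of the same type as $y$. Consequently, every $z\in\Stab(m')\setminus\E_{0}$ has a type of the form $(2, \dots, 2)$. From $m\subset\overline{b}zbm$ we get $|z| + 2\leqslant n$, so that $\ell(m') < \ell(m)$, a contradiction.
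\end{proof}

For $B = \C$, the algebra $\K(m)$ is ergodic and Example \ref{ex:amalgam} gives the following.

\begin{thm}
Every torsion action of $\G_{1}\ast_{\G_{0}}\G_{2}$ is equivariantly Morita equivalent to a torsion action of $\G_{1}$ or of $\G_{2}$.
\end{thm}

\subsection{Free wreath product}

Let $G$ and $H$ be compact quantum groups and let $(B, \beta)$ be a torsion action of $H$. We recall the construction of $\G = G\wr_{\ast, \beta}H$ from \cite{FT2}, in algebraic form. The algebra $\Pol(\G)$ is the universal unital algebra with unital homomorphisms
\begin{equation*}
\Pol(H)\to\Pol(\G)\quad\text{and}\quad\rho : \Pol(G)\to B\otimes\Pol(\G)
\end{equation*}
such that the range of $\rho$ commutes with the image of $\beta(B)$. It has a unique involution making both maps $*$-homomorphisms. Sending $\rho$ to the counit gives a left inverse of the first map, which we therefore see as an inclusion. By universality, the coproduct of $H$ extends to $\Pol(\G)$ through
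\begin{equation*}
(\id\otimes\Delta)\rho(a) = \rho(a_{(1)})_{12}\,(\beta\otimes\id)(\rho(a_{(2)})),
\end{equation*}
and this is exactly the coassociativity of \eqref{eq:phi}. For $W\in\Rep(G)$, the comodules $L^{2}(B)\otimes W$ are unitary. Together with $\Rep(H)$, they form a family closed under conjugation whose coefficients generate $\Pol(\G)$. Hence $\G$ is a compact quantum group, and $B$ is a torsion action of $\G$.

For $H = S_{N}^{+}$ acting on $\C^{N}$, writing $\rho = \sum e_{i}\otimes\nu_{i}$ turns the commutation relation into $\nu_{i}(a)u_{ij} = u_{ij}\nu_{i}(a)$, so that $\G$ is the quantum group $G\wr_{\ast}S_{N}^{+}$ of \cite{Bic}. For $H = \Aut^{+}(B, \psi)$ with $\psi$ a $\delta$-form, it is the one of \cite{FP}.

Let $\E_{0}\subset\CC_{B}$ consist of the multiples of $B$, let $\E_{1}$ consist of the $H$-equivariant bimodules and let $\E_{2}$ consist of the bimodules isomorphic to some $\Phi(W)$ with $W\in\Rep(G)$.

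\begin{prop}\label{prop:free}
The map $\rho$ is a $B$-embedding of $G$ into $\G$, and $\CC_{B} = \E_{1}\ast_{\E_{0}}\E_{2}$.
\end{prop}

\begin{proof}
Set $M = \LL(L^{2}(B))$ and let $l, r : B\to M$ be the left and right multiplications, whose ranges are the commutants of each other. The algebra $L = M\otimes\Pol(\G)$, with the coaction $\id\otimes\Delta$ and the map $j = (l\otimes\id)\beta : B\to L$, is the core of a $(\G, B)$-algebra.

We first write $L$ as a free product. Set $L_{0} = B\otimes B^{op}$, $L_{1} = M\otimes\Pol(H)$ and $L_{2} = L_{0}\otimes\Pol(G)$. The homomorphism $L_{0}\to L_{1}$ sending $b\otimes c$ to $j(b)(r(c)\otimes 1)$ is injective. Otherwise, there would be non-zero central projections $p, q\in B$ with $\beta(p)(q\otimes 1) = 0$, and applying $\id\otimes h$ would give $\psi(p)q = 0$. We extend it to a homomorphism $L_{2}\to L$ using $(l\otimes\id)\rho$. Now, the target of a unital homomorphism defined on $L_{1}$ has the form $M\otimes Q$, and the homomorphism comes from one from $\Pol(H)$ to $Q$. A compatible homomorphism on $L_{2}$ is a homomorphism $\Pol(G)\to M\otimes Q$ whose range commutes with $r(B)\otimes 1$, hence lies in $l(B)\otimes Q$, and also commutes with the image of $j(B)$. These data amount to a homomorphism $\Pol(\G)\to Q$. Therefore, $L = L_{1}\ast_{L_{0}}L_{2}$.

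We now compute the spectral subspaces $L_{x}$ for $x\in\CC_{B}$. If $\delta_{x}$ is the coaction of $x$, then $g\mapsto(g\otimes\id)\delta_{x}$ is a bijection from the (non-equivariant) bimodule maps $x\to M$ to the morphisms $x\to L$. Its inverse is given by the counit, and it is compatible with products. Moreover, bimodule maps $x\to M$ are the same as left $B$-linear maps $x\otimes_{B}L^{2}(B)\to L^{2}(B)$. In particular, $L_{x}\neq 0$ if $x\neq 0$. The left module $y\otimes_{B}L^{2}(B)$ is a direct summand of a multiple of $L^{2}(B)$, so that its identity can be written as $\sum s_{k}t_{k}$ with $B$-linear maps $t_{k}$ to $L^{2}(B)$ and $s_{k}$ from $L^{2}(B)$. Any $B$-linear map $f : xy\otimes_{B}L^{2}(B)\to L^{2}(B)$ then equals $\sum\big(f(\id\otimes s_{k})\big)(\id\otimes t_{k})$, which proves that
\begin{equation*}
L_{xy} = L_{x}L_{y}.
\end{equation*}
The bimodule maps $\Phi(W)\to M$ are the maps $b\otimes w\mapsto l(b)r(\varphi(w))$ with $\varphi : W\to B$ linear. Hence $L_{\Phi(W)}$ is the image of $L_{0}\otimes\Pol(G)_{W}$, where $\Pol(G)_{W}$ is the space of coefficients of $W$. In particular, $L_{B} = L_{0}$. Finally, $L_{1}$ is the direct sum of the spaces $L_{x}$ for $x\in\Irr(\E_{1})$.

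We can thus apply the normal form, with $L_{1}^{\circ}$ the sum of the spaces $L_{x}$ for $x\in\Irr(\E_{1})\setminus\{B\}$ and $L_{2}^{\circ} = L_{0}\otimes\ker(h)$. Note that if $x$ contains $B$, then $L_{x}$ contains $L_{0}$. If $W$ is irreducible and non-trivial, then $L_{\Phi(W)}\subset L_{2}^{\circ}$, so that $\Phi(W)$ does not contain $B$. By Frobenius reciprocity, the faithful functor $\Phi$ preserves the dimensions of morphism spaces, hence is full. Similarly, if $w$ is a word of non-empty type, then $L_{w}\subset L_{i_{1}}^{\circ}\cdots L_{i_{n}}^{\circ}$ and $w$ does not contain $B$. Finally, every simple object occurs in $L$, which is generated by $L_{1}$ and $L_{2}$, so that $\E_{1}$ and $\E_{2}$ generate $\CC_{B}$.
\end{proof}

A torsion action of $H$ is also one of $\G$. If $T$ is a torsion action of $G$, then $\Phi(T) = B\otimes T$ is a torsion action of $\G$. Indeed, an invariant element generates a bimodule in $\E_{1}\cap\E_{2} = \E_{0}$, hence belongs to $B\otimes 1$. Note that $\Phi(\C) = B$. It turns out that this is the only coincidence.

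\begin{thm}\label{thm:torsionwreath}
These two constructions induce a bijection
\begin{equation*}
\Tor(H)\sqcup\big(\Tor(G)\setminus\{[\C]\}\big)\longrightarrow\Tor(G\wr_{\ast, \beta}H).
\end{equation*}
\end{thm}

\begin{proof}
Let $T$ be a torsion action of $\G$ and let $m\in\M_{T}$ be simple. If $\Stab(m)\subset\E_{1}$, then $\K(m)$ is a finite-dimensional $H$-algebra without non-trivial invariant ideals, which by Lemma \ref{lem:compact} defines a class $[m]_{1}\in\Tor(H)$. If $\Stab(m)\subset\E_{2}$, then $\K(m) = \Phi(T')$ with $(T')^{G} = \K(m)^{\natural} = \C$ by Lemma \ref{lem:equivalence}, and we set $[m]_{2} = [T']\in\Tor(G)$. In both cases, $[m]_{i}$ is mapped to $[T]$, so that surjectivity follows from Proposition \ref{prop:fixedpoint}. Moreover, every preimage of $[T]$ has this form. Indeed, for a torsion action $T'$ of $H$ take a simple $H$-equivariant object of $\M_{T'}$, for a torsion action $T'$ of $G$ take $\Phi(T')\in\M_{\Phi(T')}$, and transport it to $\M_{T}$ by a Morita equivalence.

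Consider then two preimages $[m]_{i}$ and $[m']_{j}$. If $n\subset xm$ is simple and $x\in\E_{i}$, then the linking algebra $\K(m\oplus n)$ has spectrum in $\E_{i}$, so that $[n]_{i} = [m]_{i}$. There is a simple object $w$ with $m'\subset wm$. Moving $m$ by $\E_{i}$ and $m'$ by $\E_{j}$, we may assume that $|w|$ is minimal, so that the type of $w$ neither ends with $i$ nor begins with $j$.

If $w = B$ and $i = j$, the two preimages are equal. If $w = B$ and $i\neq j$, then $m\simeq m'$ has trivial stabilizer. If $w\neq B$ and $s\in\Stab(m)$ is non-trivial, then $m'\subset ws\overline{w}m'$ produces an element of $\Stab(m')$ of length at least $3$, which is impossible. Thus, $\Stab(m)$ is trivial, and so is $\Stab(m')$ by symmetry. In the last two cases, $\K(m) = \K(m') = B$ and each preimage is either $[B]\in\Tor(H)$ or $[\C]\in\Tor(G)$.
\end{proof}

For $N\geqslant 4$, $\Tor(S_{N}^{+}) = \{[\C], [\C^{N}]\}$ by \cite{Vo2}, and we recover the classification of \cite{FM}.

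\section{Application to the Baum-Connes conjecture}\label{sec:bc}

Throughout this section, $B$ is a torsion action of a compact quantum group $\G$. We will split every $\G$-algebra along a decomposition of $\CC_{B}$, and then compare the pieces with the Kasparov categories of the factors.

\subsection{An exact triangle}

Assume that $\CC_{B} = \E_{1}\ast_{\E_{0}}\E_{2}$ and let $A$ be a $(\G, B)$-algebra. We write $A_{k} = A_{\E_{k}}$ and $E_{k} = E_{\E_{k}}$, and denote the inclusions by $\kappa_{k} : A_{0}\to A_{k}$ and $i_{k} : A_{k}\to A$. In this subsection we assume that \emph{$A$ is generated by $A_{1}$ and $A_{2}$}.

Set $\A_{k}^{\circ} = \A_{k}\cap\ker(E_{0})$ and call \emph{monomial} a non-empty alternating product of elements of $\A_{1}^{\circ}$ and $\A_{2}^{\circ}$. Together with $\A_{0}$, the monomials span a dense $*$-subalgebra of $A$. Let $\lambda$ be the left action of $A$ on the equivariant Hilbert $A_{0}$-module $X = L^{2}(A, E_{0})$. By Lemma \ref{lem:type}, different types are orthogonal in $X$. We therefore have invariant projections with
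\begin{equation*}
e + P + Q = 1,
\end{equation*}
corresponding respectively to $\A_{0}$, to the monomials ending in $\A_{1}^{\circ}$ and to those ending in $\A_{2}^{\circ}$. The projection $P$ commutes with $\lambda(A_{2})$ and $Q$ commutes with $\lambda(A_{1})$. Moreover, $\lambda(A)e\subset\K(X)$, because $\lambda(ab)e$ has rank one for $a\in A$ and $b\in A_{0}$. Hence $P$ commutes with $\lambda(A)$ modulo $\K(X)$.

For $C\in\{A_{1}, A_{2}, A\}$, set $X_{C} = X\otimes_{A_{0}}C$. We keep the same notation for an operator and for its extensions of scalars, and note that compact operators remain compact. Let $\mu : C\to\K(X_{C})$ be the left multiplication on $eX_{C} = C$, extended by zero.

\begin{lem}\label{lem:sigma}
There are equivariant representations $\sigma_{k} : A\to\LL(X_{A_{k}})$, $k = 1, 2$, such that
\begin{align*}
\sigma_{1}(a) & = \lambda(a)Q + \mu(a), & \sigma_{2}(a) & = \lambda(a)(e + P) & & \text{for }a\in A_{1}, \\
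\sigma_{1}(a) & = \lambda(a)(e + Q), & \sigma_{2}(a) & = \lambda(a)P + \mu(a) & & \text{for }a\in A_{2}.
\end{align*}
For all $a\in A$, the operators $\sigma_{1}(a) - \lambda(a)(1 - P)$ and $\sigma_{2}(a) - \lambda(a)P$ are compact.
\end{lem}

\begin{proof}
Let $a, b$ be in the span of $\A_{0}$ and of the monomials ending in $\A_{2}^{\circ}$. For $c\in\A_{1}^{\circ}$ we have $bc\in PX$, hence $E_{0}(a^{*}bc) = 0$. By faithfulness of $E_{0}$, this gives $E_{1}(a^{*}b) = E_{0}(a^{*}b)$. Thus, multiplication defines an equivariant unitary $(e + Q)X_{A_{1}}\to L^{2}(A, E_{1})$. Transporting the left action of $A$ and extending it by zero, we get $\sigma_{1}$, and the formulas follow from the definition. The construction of $\sigma_{2}$ is symmetric. The last statement holds on the generators, hence everywhere.
\end{proof}

A pair $(\varphi, \varphi')$ of equivariant representations with compact difference defines a class $[\varphi, \varphi']$ in $KK^{\G}$. These classes are additive under direct sums, invariant under homotopies and under simultaneous conjugation by an invariant unitary, and satisfy $[\varphi, \varphi'] + [\varphi', \varphi''] = [\varphi, \varphi'']$. In particular, $[\mu, 0] = \id_{C}$. For a projection $p$ on $X_{C}$, consider the symmetry
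\begin{equation*}
U_{p} = \begin{pmatrix} 1 - p & p \\ p & 1 - p \end{pmatrix}
\end{equation*}
of $X_{C}\oplus X_{C}$, and set $\tau = \lambda\oplus\mu$. We have $U_{P}U_{e+P} = U_{e}$, and Lemma \ref{lem:sigma} gives
\begin{align}
\sigma_{1}(a)\oplus\lambda(a)(e + P) & = U_{e+P}\,\tau(a)\,U_{e+P} & & \text{for }a\in A_{1}, \label{eq:one}\\
\lambda(a)(e + Q)\oplus\sigma_{2}(a) & = U_{P}\,\tau(a)\,U_{P} & & \text{for }a\in A_{2}. \label{eq:two}
\end{align}
The invariant unitaries $u_{s} = \frac{1}{2}(1 + U_{e}) + \frac{1}{2}\exp(\mathrm{i}\pi s)(1 - U_{e})$, $s\in[0, 1]$, connect $1$ to $U_{e}$. Since $u_{s} - 1$ is a scalar matrix multiplied by $e$, they commute with $\tau(A_{0})$, and they commute with the whole range of $\tau$ modulo compact operators. The next lemma is our version of the homotopy of \cite{JV}, see also \cite{Ver, FG}.

\begin{lem}\label{lem:gamma}
In $KK^{\G}(A, A)$, we have $[\sigma_{1}\oplus\sigma_{2}, \Ad(U_{P})(\lambda\oplus 0)] = \id_{A}$.
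\end{lem}

\begin{proof}
We work with $C = A$. Let $\mathcal{P} = \A_{1}\ast_{\A_{0}}\A_{2}$ be the algebraic free product and let $\nu : \mathcal{P}\to A$ be the canonical map. There is a $*$-representation $\tau_{s}$ of $\mathcal{P}$ equal to $\Ad(u_{s})\tau$ on $\A_{1}$ and to $\tau$ on $\A_{2}$, and $\tau_{s} - \tau\nu$ takes compact values. We claim that $\|\tau_{s}(a)\|\leqslant\|\nu(a)\|$.

These representations are supported on $Y = X_{A}\oplus eX_{A}$, where $\tau$ is non-degenerate. They take their values in $A' = \tau(A) + \K(Y)$, which is a $(\G, B)$-algebra. The unitary $u_{s}$ is invariant, and commutes with $B$ because it commutes with $\tau(A_{0})$. Thus, $\tau_{s}$ is a morphism of equivariant bimodules on each $\A_{k}$. As no word of non-empty type contains $B$, the expectation $F$ of $A'$ vanishes on the image under $\tau_{s}$ of any monomial, just as the expectation $F$ of $A$ vanishes on its image under $\nu$. Since $\tau_{s} = \tau$ on $\A_{0}$, we get $F\circ\tau_{s} = \tau\circ F\circ\nu$, and the claim follows from Lemma \ref{lem:continuity}.

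We obtain a pointwise norm continuous path of equivariant representations $\tau_{s}$ of $A$, all equal to $\lambda\oplus 0$ modulo compact operators. By \eqref{eq:one} and \eqref{eq:two}, $\tau_{1} = \Ad(U_{P})(\sigma_{1}\oplus\sigma_{2})$. The class in the statement is therefore $[\tau_{1}, \lambda\oplus 0] = [\tau, \lambda\oplus 0] = [\mu, 0]$.
\end{proof}

\begin{thm}\label{thm:triangle}
Assume that $\CC_{B} = \E_{1}\ast_{\E_{0}}\E_{2}$ and let $A$ be a $(\G, B)$-algebra generated by $A_{1}$ and $A_{2}$. Then there is an exact triangle in $KK^{\G}$
\begin{equation*}
\Sigma A\longrightarrow A_{0}\xrightarrow{(\kappa_{1}, -\kappa_{2})}A_{1}\oplus A_{2}\xrightarrow{i_{1} + i_{2}}A.
\end{equation*}
\end{thm}

\begin{proof}
Consider the $\G$-algebra
\begin{equation*}
\Theta = \{(a, t)\in A\oplus\LL(X)\mid t - \lambda(a)P\in\K(X)\}
\end{equation*}
with its coordinate maps $q : \Theta\to A$ and $\omega : \Theta\to\LL(X)$. The surjection $q$ has the equivariant completely positive contractive section $a\mapsto(a, P\lambda(a)P)$. Its kernel is $\K(X)$, in which $\kappa : b\mapsto(0, \lambda(b)e)$ embeds $A_{0}$ as a full corner. This gives an exact triangle
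\begin{equation}\label{eq:toeplitz}
\Sigma A\longrightarrow A_{0}\overset{\kappa}{\longrightarrow}\Theta\overset{q}{\longrightarrow}A.
\end{equation}
Define equivariant $*$-homomorphisms $j_{k} : A_{k}\to\Theta$ by $j_{1}(a) = (a, \lambda(a)(e + P))$ and $j_{2}(a) = (a, \lambda(a)P)$. In $KK^{\G}$, we have $qj_{k} = i_{k}$ and $\kappa = j_{1}\kappa_{1} - j_{2}\kappa_{2}$. It is therefore enough to prove that $j = j_{1} + j_{2}\in KK^{\G}(A_{1}\oplus A_{2}, \Theta)$ is invertible. By Lemma \ref{lem:sigma}, we can define $y = (y_{1}, y_{2})$ by
\begin{equation*}
y_{1} = [\sigma_{1}q\oplus\omega, \Ad(U_{P})(\lambda q\oplus 0)]\in KK^{\G}(\Theta, A_{1}),\qquad y_{2} = [\sigma_{2}q, \omega]\in KK^{\G}(\Theta, A_{2}).
\end{equation*}
Both $y_{1}j_{2}$ and $y_{2}j_{1}$ are given by pairs of equal representations, hence vanish, and $y_{2}j_{2} = [\mu, 0] = \id$. Using \eqref{eq:one} and the path $(u_{s})$, we also get
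\begin{equation*}
y_{1}j_{1} = [\Ad(U_{e+P})\tau, \Ad(U_{P})(\lambda\oplus 0)] = [\Ad(U_{e})\tau, \lambda\oplus 0] = [\tau, \lambda\oplus 0] = \id.
\end{equation*}
Thus, $yj = \id$. On the other hand, by Lemma \ref{lem:gamma},
\begin{equation*}
qjy = i_{2}y_{2} + i_{1}y_{1} = [\sigma_{1}q\oplus\sigma_{2}q, \sigma_{1}q\oplus\omega] + [\sigma_{1}q\oplus\omega, \Ad(U_{P})(\lambda q\oplus 0)] = q.
\end{equation*}
The idempotent $f = \id_{\Theta} - jy$ therefore satisfies $qf = 0$ and $fj = 0$. The latter equality implies that $f\kappa = 0$, so that $f = gq$ for some $g$ by exactness of \eqref{eq:toeplitz}. Hence $f = f^{2} = gqf = 0$.
\end{proof}

\subsection{Induction and restriction}

The generation assumption in Theorem \ref{thm:triangle} can always be achieved by stabilization. Let $\HH$ be the direct sum of countably infinitely many copies of each irreducible representation of $\G$, and set $V = L^{2}(B)\otimes\HH$ with $B$ acting on the first factor. This is a covariant representation of $(\G, B)$. A finite-dimensional equivariant left $B$-module $V_{0}$ is a direct summand of $B\otimes V_{0}$ by \eqref{eq:separability}, hence embeds in $V$. For a $\G$-algebra $A$, set
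\begin{equation*}
\widetilde{A} = \K(V\otimes A) = \K(V)\otimes A.
\end{equation*}
This is a $(\G, B)$-algebra, equivariantly Morita equivalent to $A$.

\begin{lem}\label{lem:saturation}
If $\E_{1}$ and $\E_{2}$ generate $\CC_{B}$, then $\widetilde{A}_{\E_{1}}$ and $\widetilde{A}_{\E_{2}}$ generate $\widetilde{A}$.
\end{lem}

\begin{proof}
It suffices to show that the range of a morphism $f : xy\to\widetilde{\A}$ lies in the closed span of $\widetilde{\A}_{x}\widetilde{\A}_{y}$. The projections onto finite-dimensional covariant subspaces of $V$ are invariant multipliers commuting with $B$, and converge strictly to $1$. We may thus assume that $f$ takes values in $\K(V_{0})\otimes\A$ for such a subspace $V_{0}$. It is then the same as an equivariant $B$-linear map $xy\otimes_{B}V_{0}\to V_{0}\otimes\A$. Identify $y\otimes_{B}V_{0}$ with a covariant subspace $V_{1}\subset V$. This identification is a morphism $g' : y\to\K(V_{0}, V_{1})$, and $f$ becomes a morphism $g : x\to\K(V_{1}, V_{0})\otimes\A$ such that $f(\xi\otimes\eta) = g(\xi)(g'(\eta)\otimes 1)$. If $(a_{n})$ is an approximate unit of $A$ contained in $A^{\G}$, then $g'(\eta)\otimes a_{n}\in\widetilde{\A}_{y}$ and $g(\xi)(g'(\eta)\otimes a_{n})$ converges to $f(\xi\otimes\eta)$.
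\end{proof}

Let us now fix a $B$-embedding of $K$ into $\G$ with image $\E$, and set $R(A) = \Psi(\widetilde{A})$, so that $\Phi R(A) = \widetilde{A}_{\E}$. The functors $\Phi$ and $R$ play the roles of induction and restriction for the duals. The next result extends to $B$-embeddings facts which are known for quantum subgroups \cite{Vo2, FM, Mar} and for trivial $K$ \cite{AS}.

\begin{prop}\label{prop:functors}
The functors $\Phi$ and $R$ descend to triangulated functors between $KK^{K}$ and $KK^{\G}$ which preserve countable direct sums. Moreover,
\begin{enumerate}
\item $\Phi\langle\T_{K}\rangle\subset\langle\T_{\G}\rangle$ and $R\langle\T_{\G}\rangle\subset\langle\T_{K}\rangle$,
\item every $D\in KK^{K}$ is a retract of $R\Phi(D)$,
\item $R(\NN_{\G})\subset\NN_{K}$.
\end{enumerate}
In particular, if $\widehat{\G}$ has the strong Baum-Connes property, then so does $\widehat{K}$.
\end{prop}

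\begin{proof}
We start with an observation. Let $V'\subset V''$ be separable covariant representations with $V'\simeq V$. Since $V'$ contains all the irreducible covariant representations, $\K(V')^{\natural}$ is a full corner of $\K(V'')^{\natural}$. The subalgebra $\K(V'')^{\natural}\otimes A^{\G}$ of $\Psi(\K(V''\otimes A))$ contains an approximate unit, hence
\begin{equation}\label{eq:corner}
\text{$\Psi(\K(V'\otimes A))$ is a full corner of $\Psi(\K(V''\otimes A))$.}
\end{equation}

The functor $\Phi$ preserves extensions, direct sums, mapping cones and tensor products with trivial algebras. So does $R$, because $B\otimes R(A)$ is the range of the natural expectation $E_{\E}$ on $\widetilde{A}$. The stability condition holds for $\Phi$ because it preserves full corners. It holds for $R$ by \eqref{eq:corner}, since $V\otimes\HH_{1}\simeq V$ for any non-zero separable representation $\HH_{1}$. This proves the first assertion.

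(1) If $T$ is a torsion action of $K$, then $\Phi(T)$ is finite-dimensional. If $T$ is a torsion action of $\G$, then $R(T)\subset\K(V)\otimes T$ is an algebra of compact operators. We conclude by Lemma \ref{lem:compact}.

(2) Fix an invariant unit vector $\xi_{0}\in\HH$. For a $(\G, B)$-algebra $A$, the formula $v(a) = \sum b_{i}\otimes\xi_{0}\otimes c_{i}^{*}a$ defines an adjointable isometry $v : A\to V\otimes A$, which is equivariant and $B$-linear. Hence $\iota_{A} = \Ad(v) : A\to\widetilde{A}$ is a natural morphism of $(\G, B)$-algebras onto a full corner. Set
\begin{equation*}
\eta_{D} = \Psi(\iota_{\Phi(D)}) : D\to R\Phi(D).
\end{equation*}
This is natural for $*$-homomorphisms, hence for all the morphisms of $KK^{K}$.

Let $A = \Phi(D)$. Decompose the Hilbert bimodule $V\otimes B$ into an orthogonal sum of simple objects $x_{n}\in\CC_{B}$ with $x_{0} = v(B)\simeq B$. The corresponding projections $p_{n}$ are invariant multipliers of $\widetilde{A}$ commuting with $B$, and a quotient of $x_{m}\otimes_{B}\A\otimes_{B}\overline{x}_{n}$ is dense in $p_{m}\widetilde{A}p_{n}$. The spectrum of $A$ is in $\E$. Thus, $E_{\E}$ is the identity on $p_{m}\widetilde{A}p_{n}$ if both $x_{m}$ and $x_{n}$ are in $\E$, and by \eqref{eq:frobenius} it vanishes there if exactly one of them is. With $z = \sum_{x_{n}\in\E}p_{n}$, we get
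\begin{equation*}
\widetilde{A}_{\E} = z\widetilde{A}z\oplus(1 - z)\widetilde{A}_{\E}(1 - z),
\end{equation*}
and $\iota_{A}(A) = p_{0}\widetilde{A}p_{0}$ is a full corner of the first summand. By Lemma \ref{lem:equivalence}, $\eta_{D}$ embeds $D$ as a full corner in a direct summand of $R\Phi(D)$, hence has a left inverse in $KK^{K}$.

(3) Let $N\in\NN_{\G}$, $D\in\T_{K}$ and $f\in KK^{K}(D, R(N))$, and let $k : \Phi R(N)\to\widetilde{N}$ be the inclusion. By (1), $k\circ\Phi(f) = 0$. Since $\Psi(k) = \id$, the naturality of $\eta$ and $\iota$ gives
\begin{equation*}
0 = R(k)\circ R\Phi(f)\circ\eta_{D} = R(k)\circ\eta_{R(N)}\circ f = \Psi(\iota_{\widetilde{N}})\circ f.
\end{equation*}
The map $\iota_{\widetilde{N}} : \K(V\otimes N)\to\K(V\otimes V\otimes N)$ is induced by the embedding of covariant representations $\xi\mapsto\sum b_{i}\otimes\xi_{0}\otimes c_{i}^{*}\xi$ of $V$ into $V\otimes V$. By \eqref{eq:corner}, $\Psi(\iota_{\widetilde{N}})$ is invertible in $KK^{K}$, so that $f = 0$.

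The last statement follows from (1) and (2).
\end{proof}

\subsection{Permanence results}

Everything is now in place for our main theorem.

\begin{thm}\label{thm:main}
Let $G$ and $H$ be compact quantum groups, let $\beta$ be an ergodic action of $H$ on a finite-dimensional C*-algebra $B$ and set $\G = G\wr_{\ast, \beta}H$.
\begin{enumerate}
\item $\widehat{\G}$ has the strong Baum-Connes property if and only if both $\widehat{G}$ and $\widehat{H}$ have it.
\item If $\widehat{G}$ and $\widehat{H}$ have the Baum-Connes property, then so does $\widehat{\G}$.
\end{enumerate}
\end{thm}

\begin{proof}
We have a $B$-embedding of the trivial group, a $\C$-embedding of $H$ and, by Proposition \ref{prop:free}, a $B$-embedding of $G$. Let $(\Phi_{k}, R_{k})$, for $k = 0, 1, 2$ respectively, be the associated functors. The ``only if'' part of (1) follows from Proposition \ref{prop:functors}.

Let $A$ be a $\G$-algebra and form $\widetilde{A}$ with respect to $B$. By definition, $\widetilde{A}_{\E_{k}} = \Phi_{k}R_{k}(A)$ for $k = 0, 2$. This also holds for $k = 1$, because $V\simeq\HH$ as a representation of $\G$ and $\widetilde{A}_{\E_{1}}$ is the closed span of the ordinary spectral subspaces associated with $\Irr(H)$. By Proposition \ref{prop:free}, Lemma \ref{lem:saturation} and Theorem \ref{thm:triangle}, there is an exact triangle
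\begin{equation}\label{eq:final}
\Sigma A\longrightarrow\Phi_{0}R_{0}(A)\longrightarrow\Phi_{1}R_{1}(A)\oplus\Phi_{2}R_{2}(A)\longrightarrow A.
\end{equation}
The trivial group has both properties. If $\widehat{G}$ and $\widehat{H}$ have the strong one, then the three algebras $\Phi_{k}R_{k}(A)$ are in $\langle\T_{\G}\rangle$ by Proposition \ref{prop:functors}(1), hence so is $A$. If they have the Baum-Connes property and $A\in\NN_{\G}$, then $K_{\ast}(R_{k}(A)) = 0$ by Proposition \ref{prop:functors}(3). As a C*-algebra, $\Phi_{k}R_{k}(A)$ is $R_{k}(A)$ or $B\otimes R_{k}(A)$, so that its K-theory vanishes too. By \eqref{eq:final}, $K_{\ast}(A) = 0$.
\end{proof}

By \cite{Vo2}, the dual of $\Aut^{+}(B, \psi)$ has the strong Baum-Connes property if $\psi$ is a $\delta$-form and $\dim(B)\geqslant 4$. This gives the optimal form of the theorem of \cite{FM}.

\begin{cor}\label{cor:sn}
Let $G$ be any compact quantum group and let $N\geqslant 4$. The dual of $G\wr_{\ast}S_{N}^{+}$ has the strong Baum-Connes property if and only if $\widehat{G}$ has it. The same holds for $G\wr_{\ast}\Aut^{+}(B, \psi)$, where $\psi$ is a $\delta$-form and $\dim(B)\geqslant 4$.
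\end{cor}

Taking $B = \C$ instead, we can treat the graphs of quantum groups of \cite{FF}.

\begin{thm}\label{thm:graphs}
The fundamental quantum group of a finite connected graph of discrete quantum groups has the strong Baum-Connes property (resp.\ the Baum-Connes property) if and only if all the vertex quantum groups have it. In particular, both properties are stable under amalgamated free products and HNN extensions.
\end{thm}

\begin{proof}
Both properties pass to discrete quantum subgroups, the strong one by Proposition \ref{prop:functors} and the other one by \cite{Mar}. This gives the ``only if'' part. For the converse, it is enough by induction on the number of edges to consider amalgamated free products and HNN extensions.

Let $\G = \G_{1}\ast_{\G_{0}}\G_{2}$, where $\widehat{\G}_{1}$ and $\widehat{\G}_{2}$, hence also $\widehat{\G}_{0}$, have the property. By Example \ref{ex:amalgam}, the triangle \eqref{eq:final} exists for the $\C$-embeddings of the three quantum groups $\G_{k}$, and we conclude as in Theorem \ref{thm:main}.

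Now let $\Pol(\G)$ be generated by $\Pol(\G_{1})$ and a group-like unitary $t$, with the relations $tat^{*} = \theta(a)$ for $a\in\Pol(\G_{0})\subset\Pol(\G_{1})$, where $\theta$ is a second embedding. We use the classical trick of Higman, Neumann and Neumann. Take two copies of $\Pol(\G_{1})\ast\C[\Z]$ and denote the generators of $\Z$ by $u$ and $v$. Map $\Pol(\G_{1})\ast\Pol(\G_{0})$ to them by the identity on the first factor and, on the second one, by $a\mapsto uau^{*}$ and $a\mapsto v\theta(a)v^{*}$ respectively. These Hopf $*$-algebra maps are injective by the normal form. The resulting amalgamated free product is generated by $\Pol(\G_{1})$, $u$ and $v$ with the relations $uau^{*} = v\theta(a)v^{*}$. Setting $t = v^{*}u$ identifies it with $\Pol(\G)\ast\C[\Z]$. The torsion-free group $\Z$ has both properties \cite{HK, MN}, so that the result follows from the previous case and from the stability under subgroups.
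\end{proof}

For instance, the dual of $O_{N}^{+}\ast_{PO_{N}^{+}}O_{N}^{+}$ has the strong Baum-Connes property, by \cite{Vo1}. Here are examples where the factors themselves have torsion.

\begin{cor}\label{cor:examples}
The duals of the following quantum groups have the Baum-Connes property.
\begin{enumerate}
\item $\widehat{\Gamma}\wr_{\ast}S_{N}^{+}$, for any $N$ and any countable group $\Gamma$ satisfying the Baum-Connes conjecture with coefficients. This includes the quantum reflection groups $H_{N}^{s+} = \widehat{\Z}_{s}\wr_{\ast}S_{N}^{+}$.
\item The quantum automorphism group of any finite tree.
\end{enumerate}
\end{cor}

\begin{proof}
If $H$ is a finite group, then $C(H)$ is a torsion action and $KK^{H}_{\ast}(C(H), A) = K_{\ast}(A)$, so that $\widehat{H}$ has the Baum-Connes property. Together with \cite{Vo2}, this shows that the dual of $S_{N}^{+}$ has it for all $N$.

Let $A\in\NN_{\widehat{\Gamma}}$ and let $A'$ be the $\Gamma$-algebra corresponding to it under Baaj-Skandalis duality \cite{BS}. For a finite subgroup $\Lambda$, the torsion action $C^{*}(\Lambda)$ corresponds to $C_{0}(\Gamma/\Lambda)$, hence $K_{\ast}(\Lambda\ltimes A') = KK^{\Gamma}_{\ast}(C_{0}(\Gamma/\Lambda), A') = 0$. By the going-down principle \cite{CEO}, this vanishing for all $\Lambda$ implies that $K_{\ast}^{top}(\Gamma, A') = 0$. Therefore, $K_{\ast}(A) = K_{\ast}(\Gamma\ltimes_{r}A') = 0$, and (1) follows from Theorem \ref{thm:main}.

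By \cite{DKRSZ}, the quantum groups in (2) are obtained from the trivial group by finitely many free products and free wreath products by quantum permutation groups. We conclude by Theorems \ref{thm:main} and \ref{thm:graphs}.
\end{proof}

\begin{rem}
Two points are left open. First, we do not prove the converse of Theorem \ref{thm:main}(2) for $G$. Second, the strong property of Definition \ref{de:bc} is not a tautology for finite groups, because only the actions $T\otimes C$ are allowed as generators. We do not decide whether it holds for $\Z_{s}$, and by Corollary \ref{cor:sn} this is equivalent to the same question for the dual of $H_{N}^{s+}$ with $N\geqslant 4$. What \eqref{eq:final} and \cite{Vo2} show unconditionally is that, for every $G$ and $N\geqslant 4$, the category $KK^{G\wr_{\ast}S_{N}^{+}}$ is generated by the trivial actions and the algebras $\C^{N}\otimes D$, where $D$ is a $G$-algebra.
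\end{rem}

\section{K-theory computations}\label{sec:ktheory}

We end with a formula for the K-theory of $C_{r}(\G)$. It only involves the non-equivariant content of Theorem \ref{thm:triangle}, which is due to \cite{FG, Has}, and is close to the exact sequences of \cite{FT1, FT2}. Its advantage is that it requires no knowledge of the generators of $K_{0}(C_{r}(H))$.

\begin{prop}\label{prop:ktheory}
Let $\G = G\wr_{\ast, \beta}H$, where $\beta$ is ergodic and $B$ has $n$ simple summands. Assume that some homomorphism $K_{0}(C_{r}(G))\to\Z$ sends $[1]$ to $1$, as is the case if $\widehat{G}$ is K-amenable. Then
\begin{align*}
K_{0}(C_{r}(\G)) & \simeq K_{0}(C_{r}(H))\oplus\big(K_{0}(C_{r}(G))/\Z[1]\big)^{\oplus n^{2}}, \\
K_{1}(C_{r}(\G)) & \simeq K_{1}(C_{r}(H))\oplus K_{1}(C_{r}(G))^{\oplus n^{2}}.
\end{align*}
\end{prop}

\begin{proof}
Let $A = M\otimes C_{r}(\G)$ be the $(\G, B)$-algebra from the proof of Proposition \ref{prop:free}. Then $A_{k}$ is the closure of $L_{k}$, so that Theorem \ref{thm:triangle} applies. The finite-dimensional algebra $A_{0}$ has $n^{2}$ simple summands and $A_{1} = M\otimes C_{r}(H)$. The faithful expectation $E_{0}$ restricts to $\id\otimes h$ on $L_{2} = A_{0}\otimes\Pol(G)$, hence $A_{2} = A_{0}\otimes C_{r}(G)$ by Lemma \ref{lem:continuity} applied in both directions. By assumption, $\kappa_{2}$ is split injective in K-theory. The six-term exact sequence therefore gives $K_{\ast}(A)\simeq K_{\ast}(A_{1})\oplus\operatorname{coker}(K_{\ast}(\kappa_{2}))$.
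\end{proof}

Let $\psi$ be a $\delta$-form, assume that $\dim(B)\geqslant 4$ and let $d$ be the greatest common divisor of the sizes of the matrix blocks of $B$. By \cite{Vo2}, the K-theory of $H = \Aut^{+}(B, \psi)$ is $K_{0} = \Z^{(n-1)^{2}+1}\oplus\Z_{d}^{2n-1}$ and $K_{1} = \Z$. Proposition \ref{prop:ktheory} thus determines the K-theory of $G\wr_{\ast}\Aut^{+}(B, \psi)$ from that of $G$ for every such $B$, whenever $\widehat{G}$ is K-amenable. For $B = M_{2}(\C)$ and $G = O_{m}^{+}$, we find $K_{0} = \Z\oplus\Z_{2}$ and $K_{1} = \Z^{2}$, in agreement with \cite{FM}.

\begin{thebibliography}{99}

\bibitem{AD} Y. Arano and K. De Commer, \emph{Torsion-freeness for fusion rings and tensor C*-categories}, J. Noncommut. Geom. \textbf{13} (2019).

\bibitem{AKK} Y. Arano, K. Kitamura and Y. Kubota, \emph{Tensor category equivariant KK-theory}, Adv. Math. \textbf{453} (2024).

\bibitem{AS} Y. Arano and A. Skalski, \emph{On the Baum-Connes conjecture for discrete quantum groups with torsion and the quantum Rosenberg conjecture}, Proc. Amer. Math. Soc. \textbf{149} (2021).

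\bibitem{BS} S. Baaj and G. Skandalis, \emph{C*-alg\`ebres de Hopf et th\'eorie de Kasparov \'equivariante}, K-Theory \textbf{2} (1989).

\bibitem{Bic} J. Bichon, \emph{Free wreath product by the quantum permutation group}, Algebr. Represent. Theory \textbf{7} (2004).

\bibitem{CEO} J. Chabert, S. Echterhoff and H. Oyono-Oyono, \emph{Going-down functors, the K\"unneth formula, and the Baum-Connes conjecture}, Geom. Funct. Anal. \textbf{14} (2004).

\bibitem{Coh} P. M. Cohn, \emph{On the free product of associative rings}, Math. Z. \textbf{71} (1959).

\bibitem{DKRSZ} J. van Dobben de Bruyn, P. N. Kar, D. E. Roberson, S. Schmidt and P. Zeman, \emph{Quantum automorphism groups of trees}, arXiv:2311.04891.

\bibitem{FF} P. Fima and A. Freslon, \emph{Graphs of quantum groups and K-amenability}, Adv. Math. \textbf{260} (2014).

\bibitem{FG} P. Fima and E. Germain, \emph{The KK-theory of amalgamated free products}, Adv. Math. \textbf{369} (2020).

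\bibitem{FP} P. Fima and L. Pittau, \emph{The free wreath product of a compact quantum group by a quantum automorphism group}, J. Funct. Anal. \textbf{271} (2016).

\bibitem{FT1} P. Fima and A. Troupel, \emph{Operator algebras of free wreath products}, Adv. Math. \textbf{441} (2024).

\bibitem{FT2} P. Fima and A. Troupel, \emph{Generalized free wreath products and their operator algebras}, arXiv:2504.00596.

\bibitem{FM} A. Freslon and R. Martos, \emph{Torsion and K-theory for some free wreath products}, Int. Math. Res. Not. (2020), arXiv:1710.00191.

\bibitem{Has} K. Hasegawa, \emph{Bass-Serre trees of amalgamated free product C*-algebras}, Int. Math. Res. Not. (2019), arXiv:1609.08837.

\bibitem{HK} N. Higson and G. Kasparov, \emph{E-theory and KK-theory for groups which act properly and isometrically on Hilbert space}, Invent. Math. \textbf{144} (2001).

\bibitem{JV} P. Julg and A. Valette, \emph{K-theoretic amenability for $SL_{2}(\mathbb{Q}_{p})$, and the action on the associated tree}, J. Funct. Anal. \textbf{58} (1984).

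\bibitem{LT} F. Lemeux and P. Tarrago, \emph{Free wreath product quantum groups: the monoidal category, approximation properties and free probability}, J. Funct. Anal. \textbf{270} (2016).

\bibitem{Mar} R. Martos, \emph{Permanence of the torsion-freeness property for divisible discrete quantum subgroups}, Math. Scand., doi:10.7146/math.scand.a-143216.

\bibitem{Mey} R. Meyer, \emph{Homological algebra in bivariant K-theory and other triangulated categories. II}, Tbil. Math. J. \textbf{1} (2008).

\bibitem{MN} R. Meyer and R. Nest, \emph{The Baum-Connes conjecture via localisation of categories}, Topology \textbf{45} (2006).

\bibitem{NT} S. Neshveyev and L. Tuset, \emph{Compact quantum groups and their representation categories}, Cours Sp\'ecialis\'es \textbf{20}, SMF, 2013.

\bibitem{NY} S. Neshveyev and M. Yamashita, \emph{Categorically Morita equivalent compact quantum groups}, Doc. Math. \textbf{23} (2018).

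\bibitem{NV} R. Nest and C. Voigt, \emph{Equivariant Poincar\'e duality for quantum group actions}, J. Funct. Anal. \textbf{258} (2010).

\bibitem{Oyo} H. Oyono-Oyono, \emph{Baum-Connes conjecture and group actions on trees}, K-Theory \textbf{24} (2001).

\bibitem{Pim} M. Pimsner, \emph{KK-groups of crossed products by groups acting on trees}, Invent. Math. \textbf{86} (1986).

\bibitem{PV} M. Pimsner and D.-V. Voiculescu, \emph{K-groups of reduced crossed products by free groups}, J. Operator Theory \textbf{8} (1982).

\bibitem{TW} P. Tarrago and J. Wahl, \emph{Free wreath product quantum groups and standard invariants of subfactors}, Adv. Math. \textbf{331} (2018).

\bibitem{Val} M. Valvekens, \emph{Some remarks on free products of rigid C*-2-categories}, arXiv:2008.12994.

\bibitem{Ver} R. Vergnioux, \emph{K-amenability for amalgamated free products of amenable discrete quantum groups}, J. Funct. Anal. \textbf{212} (2004).

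\bibitem{VV} R. Vergnioux and C. Voigt, \emph{The K-theory of free quantum groups}, Math. Ann. \textbf{357} (2013).

\bibitem{Vo1} C. Voigt, \emph{The Baum-Connes conjecture for free orthogonal quantum groups}, Adv. Math. \textbf{227} (2011).

\bibitem{Vo2} C. Voigt, \emph{On the structure of quantum automorphism groups}, J. Reine Angew. Math. \textbf{732} (2017).

\end{thebibliography}

\end{document}
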